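\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Acal}{{\mathcal A}}
\newcommand{\Bcal}{{\mathcal B}}
\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\Hcal}{{\mathcal H}}
\newcommand{\Ical}{{\mathcal I}}
\newcommand{\Rcal}{{\mathcal R}}
\newcommand{\Ucal}{{\mathcal U}}
\newcommand{\Vcal}{{\mathcal V}}
\newcommand{\Ycal}{{\mathcal Y}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\wt}{\widetilde}
\newcommand{\Dv}{D_{\rm v}}

\begin{document}
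\title{Affine Diffusion Processes:\\ Observational Equivalence and Canonical Representation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when two affine diffusions on canonical state spaces, possibly of different dimensions, have affine images with the same law. No genericity or spanning condition is imposed. The law of the image identifies the dynamics of all square-root factors that influence it, hidden or not, up to permutation and aggregation. Consequently, every affine short rate model whose nonnegative factors carry noise has a unique minimal canonical representation, and the law of the short rate alone determines it. For arbitrary admissible parameters, two models generate the same law of the term structure if and only if they have a common affine factor process. Stationary and discretely observed models are also treated. The proofs rest on a M\"obius invariance of the controlled Riccati equations.
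\end{abstract}

\section{Introduction}

The factors of an affine model are rarely observed. One sees a short rate, some yields or a log-price, that is, an affine function of the state. Different parameters, and even different numbers of factors, may therefore describe the same observations. This has to be understood before the parameters can be estimated or interpreted. For the general theory of affine processes we refer to \cite{DFS,FM}.

Filipovi\'c and Mayerhofer \cite[Section 7]{FM} raise the question of whether observationally equivalent affine short rate models can be assigned one canonical representation. They show that a linear change of variables makes the diffusion matrix block-diagonal. Like the normal forms of Dai and Singleton \cite{DS} and of Cheridito, Filipovi\'c and Kimmel \cite{CFK}, this addresses the ambiguity caused by invertible transformations of the state. It leaves open whether there is any other ambiguity. The closest earlier result is due to Collin-Dufresne, Goldstein and Jones \cite{CGJ}. They obtain globally identified parameters by taking derivatives of the yield curve and their quadratic covariations as state variables, which presupposes that such quantities recover the state. Gaussian models are treated in \cite{JSZ,HW}. In general, however, yields do not span the factors \cite{CG,FLS}, and a factor which only enters the drift of an unspanned volatility need not show up in any covariation either.

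Neighboring theories give little reason to expect uniqueness for hidden factors. A function of a finite Markov chain can have a continuum of inequivalent representations \cite{BK,IAK}, and so can a stationary Gaussian process \cite{LP}. In this paper we prove that square-root factors are rigid, and we use this to answer the above question.

In Section~\ref{secdef}, we attach certain kernels to an affine diffusion $X$ on $\R_+^m\times\R^n$ observed through $Y=c+\gamma^\top X$. They can be simplified in three evident ways: one may drop the factors that vanish, drop those that do not influence $Y$, and add up those that act alike. Our main result, Theorem~\ref{thmmain} in Section~\ref{secmain}, states that the law of $Y$ determines what remains. It holds for all admissible parameters and compares models of any dimensions.

In Section~\ref{seccan}, we consider short rate models in which every nonnegative factor has a diffusion term. This class contains all Dai--Singleton models. We give an explicit minimal representation which is unique up to the numbering of the volatility factors. It is determined by the law of the short rate on an arbitrarily short time interval, and hence so is the law of the entire term structure. The latter conclusion fails if nonnegative factors without noise are allowed. We show in Section~\ref{secdeg} that the law of the term structure then still determines the model up to a common affine factor process. Section~\ref{secstat} deals with stationary models, where the classical Gaussian ambiguity turns out to be the only additional one, and with observations in discrete time.

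The appendix contains the key argument. The Laplace functional of $Y$ is the output of a Riccati system with a control term. Realization theory \cite{Sus} relates minimal control systems with the same output by a diffeomorphism, but this need not be affine, and our systems need not be minimal in that sense (Remark~\ref{remcurved}). We show instead that the Lie algebra of the system contains vector fields which act by one common M\"obius transformation on all relevant square-root coordinates. The poles of these transformations separate the factors.

\section{Definition of Models and Their Characteristics}\label{secdef}

Let $X$ be an affine diffusion on $\R_+^m\times\R^n$ with admissible parameters, see \cite[Theorems 3.2 and 8.1]{FM}. We write $I$ and $J$ for the index sets of the nonnegative and of the real factors. Index sets used as subscripts denote sub-vectors and sub-matrices, and $\Bcal_{MN}^\top$ means $(\Bcal_{MN})^\top$. By \cite[Lemma 7.1]{FM} and a rescaling, a linear automorphism of the state space brings $X$ into the form
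\begin{equation}\label{sde}
\begin{aligned}
dX_i&=(b_i+\Bcal_{iI}X_I)\,dt+\sqrt{2X_i}\,dW_i,\quad i\in D,\\
dX_N&=(b_N+\Bcal_{NI}X_I)\,dt,\\
dX_J&=(b_J+\Bcal_{JI}X_I+\Bcal_{JJ}X_J)\,dt+\Big(a+\sum_{i\in I}X_i\alpha_i\Big)^{1/2}dW_J,
\end{aligned}
\end{equation}
where $I$ is the disjoint union of $D$ and $N$. The $n\times n$-matrices $a,\alpha_i$ are symmetric positive semi-definite, $b_I$ and the off-diagonal entries of $\Bcal_{II}$ are nonnegative, and $\Bcal_{IJ}=0$. The $j$-th column of $\Bcal$ is denoted by $\beta_j$.

A \emph{model} consists of such a process and an $\R^k$-valued observation
\[ Y=c+\gamma^\top X. \]
The initial state may be random and is then independent of $W$. We always assume that $X_N(0)$ is deterministic and that $\Ex[\e^{\epsilon\|X(0)\|}]<\infty$ for some $\epsilon>0$. The model is \emph{nondegenerate} if $D=I$ in \eqref{sde}. This puts no condition on $a$ and $\alpha_i$. We write $\gamma_i\in\R^k$ for the loading of $X_i$.

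It is convenient to adjoin the constant factor $X_0\equiv1$ and to count the index $0$ in $N$ and $I$. Then $b$, $a$ and $c$ become $\beta_0$, $\alpha_0$ and $\gamma_0$, and all coefficients are linear in the state. We let $d$ be the resulting dimension and put $K=N\cup J$. For $l\in I$, $i\in D$ and $z\in\R^d$, define
\begin{align*}
A_l(s,t)&=\gamma_J^\top\e^{\Bcal_{JJ}s}\alpha_l\,\e^{\Bcal_{JJ}^\top t}\gamma_J,\\
h^z_i(dt)&=z_i\,\delta_0(dt)+\Bcal_{iN}\e^{\Bcal_{NN}t}z_N\,dt,\\
\mu^z(t)&=\gamma_K^\top\e^{\Bcal_{KK}t}z_K,\\
\Sigma^z(s,t)&=\sum_{l\in N}\int_0^{s\wedge t}A_l(s-w,t-w)\big(\e^{\Bcal_{NN}w}z_N\big)_l\,dw.
\end{align*}
The \emph{characteristics} of the model are, for $i,j\in D$,
\begin{equation}\label{char}
\theta_i(t)=\Bcal_{iN}\e^{\Bcal_{NN}t}X_N(0),\quad
\kappa_{ij}=h_i^{\beta_j},\quad
g_j=\gamma_j\delta_0+\mu^{\beta_j}(t)\,dt,\quad
\Sigma_j=A_j+\Sigma^{\beta_j}.
\end{equation}
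Note that $\theta_i\ge0$, and $\kappa_{ij}\ge0$ for $i\ne j$. To see their meaning, write $(h*f)(t)=\int_{[0,t]}h(ds)f(t-s)$ and eliminate $X_K$ by variation of constants. This gives
\begin{equation}\label{volt}
\begin{aligned}
dX_i&=\Big(\theta_i+\sum_{j\in D}\kappa_{ij}*X_j\Big)dt+\sqrt{2X_i}\,dW_i,\quad i\in D,\\
Y&=\mu^{X(0)}+\sum_{j\in D}g_j*X_j+\Xi.
\end{aligned}
\end{equation}
Given $X(0)$ and $W_D$, the process $\Xi$ is centered Gaussian with covariance
\[ \Sigma^{X(0)}(s,t)+\sum_{j\in D}\int_0^{s\wedge t}\Sigma_j(s-w,t-w)X_j(w)\,dw. \]

\begin{definition}\label{defred}
For distinct $i,j\in D$ we write $j\to i$ if $\kappa_{ij}\neq0$. Paths in this graph may have length zero.
\begin{enumerate}
\item An index $i\in D$ is a \emph{root} if $\theta_i\ne0$ or ${\mathbb P}[X_i(0)>0]>0$. It is \emph{active} if some path leads from a root to $i$.
\item An index $j\in D$ is \emph{visible} if some path leads from $j$ to an index $i$ with $(g_i,\Sigma_i)\neq0$. The set of visible indices is $\Dv$. A subset $D'\subset\Dv$ is \emph{closed} if $j\in D'$, $i\in\Dv$ and $j\to i$ imply $i\in D'$.
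\item A partition of a closed set is \emph{balanced} if any two indices $j,j'$ in one class satisfy
\[ g_j=g_{j'},\quad\Sigma_j=\Sigma_{j'},\quad\sum_{i\in S}\kappa_{ij}=\sum_{i\in S}\kappa_{ij'}\quad\text{for every class $S$.}\]
\end{enumerate}
\end{definition}

Every closed set has a coarsest balanced partition. To find it, group the indices $j$ according to $(g_j,\Sigma_j)$, and keep splitting the classes according to the sums $\sum_{i\in S}\kappa_{ij}$ until nothing changes. By induction, every balanced partition refines each stage of this procedure.

The indices which are both active and visible form a closed set. We let $\Pi$ be its coarsest balanced partition. For $S,S'\in\Pi$ and any $j\in S'$ we put
\[ V_S=\sum_{i\in S}X_i,\quad\theta_S=\sum_{i\in S}\theta_i,\quad\kappa_{SS'}=\sum_{i\in S}\kappa_{ij},\quad g_{S'}=g_j,\quad\Sigma_{S'}=\Sigma_j, \]
and call $(\theta_S,\kappa_{SS'},g_S,\Sigma_S)_{S,S'\in\Pi}$ the \emph{reduced characteristics}. Inactive factors vanish, because their means solve a homogeneous linear Volterra system with zero initial values. Invisible factors enter neither $Y$ nor the equations of visible factors. Hence $(V,Y)$ satisfies \eqref{volt} with the reduced characteristics. This aggregation combines the additivity of square-root processes \cite{SW} with the lumping of Markov chains \cite{KS}. The term ``balanced'' is borrowed from \cite{SGP}.

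We next express the law of $Y$ through Riccati equations. Define
\[ Q_i(u,w)=1_{\{i\in D\}}u_iw_i+\tfrac12u_J^\top\alpha_iw_J\quad(i\in I),\qquad Q_J=0,\qquad R(u)=\Bcal^\top u+Q(u,u). \]
A \emph{control} is a piecewise constant function $f:\R_+\to\R^k$. We consider
\begin{equation}\label{ric}
\partial_t\psi=R(\psi)+\gamma f,\quad\psi(0)=0,
\end{equation}
and abbreviate $\Sigma[f](t)=\int_0^t\int_0^tf(t-s)^\top\Sigma(s,s')f(t-s')\,ds\,ds'$. For given $T$, the solution of \eqref{ric} exists on $[0,T]$ if $f$ is small enough.

\begin{lemma}\label{lembasic}
Let $\psi$ solve \eqref{ric} on $[0,T]$.
\begin{enumerate}
\item We have $\Ex\big[\exp\int_0^Tf(T-s)^\top Y(s)\,ds\big]=\Ex\big[\exp(\psi(T)^\top X(0))\big]$.
\item For $z\in\R^d$ and $j\in D$,
\begin{align}
z^\top\psi&=\sum_{i\in D}h_i^z*\psi_i+(\mu^z)^\top*f+\tfrac12\Sigma^z[f],\label{zpsi}\\
\partial_t\psi_j&=\psi_j^2+\sum_{i\in D}\kappa_{ij}*\psi_i+g_j^\top*f+\tfrac12\Sigma_j[f].\label{ricvolt}
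\end{align}
\item If $j\in D$ is invisible then $\psi_j=0$. For a balanced partition of a closed set, $\psi_j$ only depends on the class of $j$. The common values $\psi_S$, $S\in\Pi$, form the unique solution of \eqref{ricvolt} for the reduced characteristics.
\end{enumerate}
\end{lemma}

\begin{proof}
The process $(X,\int Y\,ds)$ is affine with admissible parameters. By \cite[Theorem 3.3]{FM}, its affine transform formula holds for all real arguments for which the Riccati equations have a solution. Successive conditioning over the intervals on which $f$ is constant yields (i).

We have $\psi_J=(\e^{\Bcal_{JJ}^\top\cdot}\gamma_J)*f$, and thus $\psi_J^\top\alpha_l\psi_J=A_l[f]$. Hence $\psi_K$ solves the linear equation
\[ \partial_t\psi_K=\Bcal_{KK}^\top\psi_K+\Bcal_{DK}^\top\psi_D+\gamma_Kf+\frac12\sum_{l\in N}A_l[f]\,e_l, \]
where $e_l$ is the $l$-th unit vector. Variation of constants and $\Bcal_{IJ}=0$ give \eqref{zpsi}. Taking $z=\beta_j$ we obtain \eqref{ricvolt}.

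The equations \eqref{ricvolt} for the invisible indices form an autonomous system without forcing, so these components vanish. The equations for a closed set are then autonomous as well. For a balanced partition they admit a local solution which is constant on classes. Now (iii) follows from uniqueness and continuation for locally Lipschitz Volterra equations.
\end{proof}

\begin{remark}\label{remkernel}
Let $g$ be a linear combination of kernels of the type $g_j$ or $\mu^z$, and $\Sigma$ one of kernels of the type $\Sigma_j$ or $\Sigma^z$. If $g^\top*f+\frac12\Sigma[f]=0$ on some interval $[0,\tau)$ for all controls with $\|f\|\le1$, then $g=0$ and $\Sigma=0$. Indeed, the two terms vanish separately by homogeneity. Since $\Sigma$ is continuous and $\Sigma(s,t)^\top=\Sigma(t,s)$, both kernels vanish for arguments less than $\tau$. Finally, the density of $g$ and the restriction of $\Sigma$ to $\{s\le t\}$ extend to entire functions.
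\end{remark}

\section{Characterization of Observational Equivalence}\label{secmain}

We now compare two models. Objects belonging to the second one carry a tilde. Apart from the dimension $k$ of the observation, the models need not have anything in common.

\begin{theorem}\label{thmmain}
Let $T>0$.
\begin{enumerate}
\item If $Y$ and $\wt Y$ have the same law on $[0,T]$, then there is a bijection between $\Pi$ and $\wt\Pi$ under which the reduced characteristics coincide.
\item Suppose the initial states $x$ and $\wt x$ are deterministic. Then $Y$ and $\wt Y$ have the same law on $[0,T]$ if and only if there is such a bijection with
\[ V(0)=\wt V(0),\quad\mu^x=\wt\mu^{\wt x},\quad\Sigma^x=\wt\Sigma^{\wt x}. \]
In this case, $(V,Y)$ and $(\wt V,\wt Y)$ have the same law on $\R_+$.
\end{enumerate}
\end{theorem}

Two multi-factor Cox--Ingersoll--Ross models may serve as illustration. In both, $D=\{1,\dots,m\}$, $n=0$, and all $b_i$ are positive. First, let $Y=X_1$, with $\Bcal_{i,i+1}>0$ and $\Bcal_{ij}=0$ for $j>i+1$, so that each factor drives the mean level of its predecessor. Second, let $Y=X_1+\dots+X_m$, where the column sums of $\Bcal_{DD}$ are distinct. In either case $d\langle Y\rangle=2Y\,dt$, so that quadratic variation reveals nothing beyond $Y$ itself. Yet $\Pi$ consists of $m$ singletons. The law of $Y$ thus determines $m$ and, up to numbering, all entries of $b$ and $\Bcal$.

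The proof uses Lemmas~\ref{lemmoeb}--\ref{lembal} of the appendix.

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Suppose the laws agree on $[0,T]$. We run the two systems \eqref{ric} side by side with the same control. This is the system \eqref{ric} of the direct sum of the two models, with observation $Y+\wt Y$. Until the last paragraph of the proof, $D$, $N$, $J$, $\Dv$, $\Bcal$ and $h_i^z$ refer to this direct sum. An index is visible in the sum exactly if it is visible in its own model.

Let $\Phi$ and $\wt\Phi$ be the cumulant generating functions of the two initial states. For small $\delta>0$, their difference is analytic on the set $\Ucal$ in \eqref{defU}, and has the form
\[ F(u)=z_N^\top u_N+\Theta(u_D,u_J). \]
Here $z_N$ lists the initial values of the factors in $N$, with a minus sign for the second model. Let $\Rcal$ be the reachable set \eqref{defR}, with $\tau\le T$. By Lemma~\ref{lembasic}(i), $F$ vanishes on $\Rcal$. By Lemma~\ref{lembal}, the relation ``$u_i=u_j$ on $\Rcal$'' defines a balanced partition of $\Dv$. We shall show that a class $S$ of this partition contains an active index of the first model if and only if it contains one of the second.

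Fix $u\in\Rcal$, and let $y_i$, $w$ and $\eta_i=s-y_i$ be as in Lemma~\ref{lemmoeb}. With $\vartheta_i=\Bcal_{iN}z_N$, that lemma gives
\begin{equation}\label{key}
z_N^\top u_N-\sum_{i\in\Dv}\vartheta_i\log(1+t\eta_i)+\Theta\Big(w-\sum_{i\in\Dv}\frac{\eta_i}{1+t\eta_i}\,e_i,\;u_J\Big)=0
\end{equation}
for all $t\ge0$ and $s>\max_iy_i$. As $t\to\infty$, the last term tends to $\Theta(w,u_J)$. Hence $\sum_i\vartheta_i=0$, and the logarithmic sum tends to $\sum_i\vartheta_i\log(s-y_i)$. This in turn tends to zero as $s\to\infty$. Since $w$ does not depend on $u$, we have found the relation
\[ z_N^\top u_N+\Theta(w,u_J)=0\quad\text{on $\Rcal$.} \]
By Lemma~\ref{lemindep},
\begin{equation}\label{thetaeq}
\sum_{i\in S}\Bcal_{iN}\e^{\Bcal_{NN}t}z_N=0\quad\text{for every class $S$ and all $t\ge0$.}
\end{equation}
That is, the sum of the $\theta_i$ over the part of $S$ in the first model equals the corresponding sum in the second model.

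In particular $\sum_{i\in S}\vartheta_i=0$. As $\eta_i$ is constant on classes, the logarithmic sum in \eqref{key} vanishes. We differentiate \eqref{key} with respect to $s$, multiply by $t^2$ and let $t\to\infty$ to obtain
\[ \sum_{i\in\Dv}\frac{\partial_i\Theta(w,u_J)}{(s-y_i)^2}=0\quad\text{for all large $s$.} \]
By Lemma~\ref{lemmoeb}, we may choose $u$ such that different classes have different values $y_i$. Then $\sum_{i\in S}\partial_i\Theta(w,u_J)=0$ for every class $S$. For an index $i$ of the first model, $\partial_i\Theta(w,u_J)$ is the mean of $X_i(0)\ge0$ under an equivalent probability measure. For the second model it is minus such a mean. Together with \eqref{thetaeq} and $\theta_i\ge0$, this shows that $S$ contains a root of the first model if and only if it contains a root of the second.

Let $j\to i$ be an edge between different classes $S'\ni j$ and $S\ni i$. Since the partition is balanced and the $\kappa_{ij}$ are nonnegative off the diagonal, every index of $S'$ has an edge to some index of $S$. Edges never join the two models. Now any active visible index of one model is reached from a root along a path in $\Dv$, and we can follow this path, class by class, in the other model. Hence the same classes contain active indices of both models. By Lemma~\ref{lembal}, the traces of these classes on the two sets of active visible indices are $\Pi$ and $\wt\Pi$. This defines the bijection. The kernels $\kappa_{SS'}$, $g_S$ and $\Sigma_S$ agree because the partition of $\Dv$ is balanced and both sets are closed. The functions $\theta_S$ agree by \eqref{thetaeq}. This proves (i).

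For deterministic initial states, $F(u)=z^\top u$ with $z=(x,-\wt x)$. Lemma~\ref{lemindep} yields $\sum_{i\in S}h_i^z=0$ for all $S$, and the atoms at zero give $V(0)=\wt V(0)$. The first sum in \eqref{zpsi} vanishes, so that $\mu^z=0$ and $\Sigma^z=0$ by Remark~\ref{remkernel}. This is the necessity in (ii).

Conversely, by Lemma~\ref{lembasic}, the logarithm of the Laplace functional of $Y$ equals
\[ \sum_{S\in\Pi}\big(V_S(0)\psi_S+\theta_S*\psi_S\big)+(\mu^x)^\top*f+\tfrac12\Sigma^x[f]. \]
For small controls on any finite interval, this only depends on the data listed in (ii). These data therefore determine the joint law of the integrals of $Y$ over finitely many intervals, and so the law of $Y$. The same applies to the observation $(V,Y)$, for which $g_S$ is replaced by $(e_S\delta_0,g_S)$.
\end{proof}

\begin{remark}\label{remcurved}
The reachable set of \eqref{ric} can be thin and curved even if no factor can be dropped or aggregated. Let $Y=X_1+X_2$ for independent square-root factors with drifts $1+\beta X_1$ and $1-\beta X_2$, where $\beta\neq0$. Then $\chi=\psi_1-\psi_2+\beta$ satisfies $\partial_t\chi=(\psi_1+\psi_2)\chi$. Hence
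\[ \psi_1-\psi_2+\beta=\beta\,\e^{\psi_0} \]
for every control. So Theorem~\ref{thmmain} cannot be obtained by showing that reduced systems are controllable.
\end{remark}

\section{Canonical Representation of Short Rate Models}\label{seccan}

In this section and the next, the initial state $x$ is deterministic, $r=c+\gamma^\top X$ is a scalar short rate, and
\[ P(t,T)=\Ex\Big[\e^{-\int_t^Tr(s)\,ds}\mid\Fcal_t\Big]\in(0,\infty] \]
is the bond price. It is finite if $T-t$ is small.

\begin{definition}
A short rate model is \emph{canonical} if its state $(V,Z)\in\R_+^m\times\R^n$ satisfies
\begin{equation}\label{canon}
\begin{aligned}
dV_i&=\Big(b_i+\sum_{j=1}^m\Bcal_{ij}V_j\Big)dt+\sqrt{2V_i}\,dW_i,\quad1\le i\le m,\\
dZ&=(\lambda e_n+GV+CZ)\,dt+\Big(a+\sum_{i=1}^mV_i\alpha_i\Big)^{1/2}dW_J,\\
r&=\gamma^\top V+Z_1,
\end{aligned}
\end{equation}
where $\lambda\in\R$ and $C$ is a companion matrix, that is, $(Cz)_l=z_{l+1}$ for $l<n$. For $n=0$ we read $r=\gamma^\top V+\lambda$. The model is \emph{minimal} if
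\begin{enumerate}
\item $\Pi$ consists of the $m$ singletons, and
\item no proper $C$-invariant subspace of $\R^n$ contains $\lambda e_n+CZ(0)$ and the ranges of $G$, $a$ and all $\alpha_i$.
\end{enumerate}
\end{definition}

Both conditions can be checked by linear algebra. Indeed, for \eqref{canon} we have $\theta_i=b_i$ and $\kappa_{ij}=\Bcal_{ij}\delta_0$, and $(g_j,\Sigma_j)$ is an injective linear function of $(\gamma_j,Ge_j,\alpha_j)$.

\begin{theorem}[Unique Canonical Representation]\label{thmcan}
The following statements hold for nondegenerate short rate models.
\begin{enumerate}
\item Every model has an affine image $(V,Z)$ which is a minimal canonical model with the same short rate and bond price processes.
\item Two minimal canonical models whose short rates have the same law on some interval $[0,T]$, $T>0$, have the same dimensions, parameters and initial states, up to a permutation of $V_1,\dots,V_m$.
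\item Every model has at least as many nonnegative factors, and at least as many real factors, as its minimal canonical model. If the total dimensions agree, the affine map in (i) is a bijection of the state spaces.
\end{enumerate}
\end{theorem}

\begin{proof}
The factors $V$ are those of Section~\ref{secdef}. For $Z$ we use the classical realization argument for linear systems \cite{Kal}. As $N=\{0\}$, we have $\Sigma_j=A_j$, the density of $g_j$ is $g_j^\circ(t)=\gamma_J^\top\e^{\Bcal_{JJ}t}\Bcal_{Jj}$, and
\[ \mu^x(t)=c+\gamma_J^\top\Big(\e^{\Bcal_{JJ}t}x_J+\int_0^t\e^{\Bcal_{JJ}s}b_J\,ds\Big),\qquad A_0(s,t)=\frac{d}{dw}\Sigma^x(s+w,t+w)\Big|_{w=0}. \]
Let $\Hcal$ be the smallest differentiation invariant linear space of functions which contains
\[ (\mu^x)',\quad g_S^\circ,\quad A_0(\cdot,t),\quad\Sigma_S(\cdot,t)\qquad(S\in\Pi,\ t\ge0). \]
It is a subspace of $\{\gamma_J^\top\e^{\Bcal_{JJ}\cdot}z\mid z\in\R^n\}$, so that $n^*=\dim\Hcal\le n$. Thus $\Hcal$ is the solution space of $p(\partial)h=0$ for a unique monic polynomial $p$ of degree $n^*$. Let $C$ be the companion matrix of $p$, and $\pi h=(h(0),\dots,h^{(n^*-1)}(0))^\top$. Then $h(t)=e_1^\top\e^{Ct}\pi h$ for $h\in\Hcal$.

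We define a canonical model with volatility factors indexed by $\Pi$. The parameters of $V$ and its loadings are $\theta_S$, $\kappa_{SS'}(\{0\})$ and $g_S(\{0\})$. Further,
\[ \lambda=p(\partial)\mu^x,\quad Z(0)=\pi\mu^x,\quad Ge_S=\pi g_S^\circ. \]
Note that $\lambda$ is constant since $(\mu^x)'\in\Hcal$. The diffusion parameters of $Z$ are obtained by applying $\pi$ to both arguments of $A_0$ and $\Sigma_S$. They are positive semi-definite. This model has the same reduced characteristics as the given one. It satisfies the first minimality condition because $\Pi$ is the coarsest balanced partition, and the second by the definition of $\Hcal$.

To realize it as an image of $X$, put
\[ \zeta(t,T)=c+\gamma_J^\top\Big(\e^{\Bcal_{JJ}T}X_J(t)+\int_0^T\e^{\Bcal_{JJ}s}b_J\,ds\Big),\qquad Z_l(t)=\partial_T^{l-1}\zeta(t,0). \]
With $M_J$ denoting the martingale part of $X_J$, we have
\[ \zeta(t,T)=\mu^x(t+T)+\sum_{S\in\Pi}\int_0^tg^\circ_S(t+T-s)V_S(s)\,ds+\int_0^t\gamma_J^\top\e^{\Bcal_{JJ}(t+T-s)}\,dM_J(s). \]
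The operator $p(\partial_T)$ annihilates the second term, and it turns the third into a stochastic integral with zero quadratic variation. Hence $p(\partial_T)\zeta=\lambda$. For $n^*=0$ this says $\zeta=\lambda$, and otherwise it gives $Z_{n^*+1}=(CZ)_{n^*}+\lambda$ for $Z=(Z_1,\dots,Z_{n^*})^\top$. Moreover,
\[ dZ_l=\Big(Z_{l+1}+\sum_{S\in\Pi}(g_S^\circ)^{(l-1)}(0)V_S\Big)dt+\gamma_J^\top\Bcal_{JJ}^{l-1}\,dM_J. \]
So $(V,Z)$ has the drift and diffusion matrix of the canonical model, and $r$ is given by the last line of \eqref{canon}. The martingale argument of \cite[Theorems 2.2 and 3.2]{FM} shows that $(V,Z)$ is Markov with respect to $(\Fcal_t)$, with the transition law of the canonical model. The bond prices therefore coincide, which proves (i).

The construction only used the data in Theorem~\ref{thmmain}(ii). If we apply it to a minimal canonical model, the second minimality condition gives $\Hcal=\{e_1^\top\e^{C\cdot}z\mid z\in\R^n\}$, and we recover the parameters and the initial state of that model. Thus (ii) follows from Theorem~\ref{thmmain}.

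Finally, $|\Pi|\le m$ and $n^*\le n$. If both are equalities, then $V$ is a permutation of $X_D$, and $z\mapsto\pi(\gamma_J^\top\e^{\Bcal_{JJ}\cdot}z)$ is onto, hence invertible. This is the linear part of $X_J\mapsto Z$, and (iii) follows.
\end{proof}

\begin{corollary}\label{corshort}
Two nondegenerate short rate models generate the same law of $(P(t,T))_{0\le t\le T<\infty}$ if and only if their short rates have the same law on some interval $[0,T]$, $T>0$.
\end{corollary}

\begin{proof}
One direction follows from Theorem~\ref{thmcan}(i) and (ii), the other from $r(t)=-\partial_T\log P(t,T)|_{T=t}$.
\end{proof}

\begin{remark}
Dai and Singleton \cite{DS} sort models into families according to the total number of factors and the number of volatility factors, and they normalize by invertible transformations. By Theorem~\ref{thmcan}, both numbers are functions of the law of the short rate for nondegenerate models of minimal dimension. For such models, observational equivalence is the same as equivalence under an affine bijection of the state space.
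\end{remark}

\section{Nonnegative Factors Without Noise}\label{secdeg}

We now admit arbitrary admissible parameters. For affine functions $\ell,\ell'$ of the state, let $\Acal\ell$ and $\Gamma(\ell,\ell')$ be the affine functions given by the generator and the diffusion matrix of $X$. Thus $\ell(X)$ has drift $\Acal\ell(X)$, and $d\langle\ell(X),\ell'(X)\rangle=\Gamma(\ell,\ell')(X)\,dt$.

We say that two short rate models have a \emph{common affine factor process} if there are affine maps $\Lambda$ and $\wt\Lambda$ of their states into some $\R^p$, with $\Lambda(x)=\wt\Lambda(\wt x)$, such that $r$, $\Acal\Lambda_i$ and $\Gamma(\Lambda_i,\Lambda_j)$ are affine functions of $\Lambda$, and $\wt r$, $\wt\Acal\wt\Lambda_i$ and $\wt\Gamma(\wt\Lambda_i,\wt\Lambda_j)$ are the same affine functions of $\wt\Lambda$.

Fix $\tau>0$ such that \eqref{ric} with $f\equiv-1$ has a solution on $[0,\tau]$ in both models.

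\begin{theorem}\label{thmdeg}
Two affine short rate models generate the same law of $(P(t,t+T))_{t\ge0,\,0\le T\le\tau}$ if and only if they have a common affine factor process.
\end{theorem}

\begin{proof}
We have $\log P(t,t+T)=\ell_T(X(t))$ for affine functions $\ell_T$ which are analytic in $T$ and satisfy
\begin{equation}\label{hjm}
\partial_T\ell_T=\Acal\ell_T+\tfrac12\Gamma(\ell_T,\ell_T)-r,\quad\ell_0=0.
\end{equation}

Suppose there is a common affine factor process. A solution of the Riccati equations formed with the common coefficients yields, by composition with $\Lambda$ and $\wt\Lambda$, solutions for both models. By Lemma~\ref{lembasic}(i), applied with small controls to the observations $\Lambda(X)$ and $\wt\Lambda(\wt X)$, these two processes have the same law. Likewise, $(\ell_T,\wt\ell_T)$ lies in the span of $(1,1)$ and the pairs $(\Lambda_i,\wt\Lambda_i)$ for small $T$, and then for all $T\le\tau$ by analyticity. Hence the bond prices have the same law.

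Conversely, suppose the bond prices have the same law. We work in the finite-dimensional space of pairs of affine functions, on which $\Acal$ and $\Gamma$ act componentwise. Let $\Ycal$ be the span of $(1,1)$ and of all $(\ell_T,\wt\ell_T)$. It contains the $T$-derivatives of these pairs, and in particular $(r,\wt r)$. A basis of $\Ycal$ defines observations $Y$ and $\wt Y$ with the same law. We apply Theorem~\ref{thmmain}(ii) to these observations and identify $\Pi$ with $\wt\Pi$.

Let $\Vcal$ be the space of pairs $(\ell,\wt\ell)$ such that, almost surely,
\[ \ell(X)=h_0+\sum_{S\in\Pi}h_S*V_S,\qquad\wt\ell(\wt X)=h_0+\sum_{S\in\Pi}h_S*\wt V_S \]
for a smooth function $h_0$ and measures $h_S$, each consisting of an atom at zero and a smooth density. Since $V$ and $\wt V$ satisfy \eqref{volt} with the same characteristics, $\Acal\Vcal\subset\Vcal$. Moreover,
\[ d\langle V_S,V_{S'}\rangle=2\cdot1_{\{S=S'\}}V_S\,dt,\qquad d\langle Y,V_S\rangle=2g_S(\{0\})V_S\,dt, \]
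so that $\Gamma(\Ycal+\Vcal,\Vcal)\subset\Vcal$. Next,
\[ \frac{d\langle Y\rangle}{dt}=2\sum_{S\in\Pi}g_S(\{0\})g_S(\{0\})^\top V_S+\sum_{l\in I}A_l(0,0)X_l. \]
For a kernel $\Sigma(s,t)$, let $\Sigma^\sharp(t)=\partial_s\Sigma(t-,t)-\partial_s\Sigma(t+,t)$. Then $A_j^\sharp=0$ and $(\Sigma^z)^\sharp(t)=\sum_{l\in N}A_l(0,0)(\e^{\Bcal_{NN}t}z_N)_l$. Variation of constants for $X_N$ gives
\[ \sum_{l\in I}A_l(0,0)X_l=(\Sigma^x)^\sharp+\sum_{S\in\Pi}\big(\Sigma_S(0,0)V_S+\Sigma_S^\sharp*V_S\big). \]
All coefficients on the right are common to both models. Hence $\Gamma(\Ycal,\Ycal)\subset\Vcal$, and \eqref{hjm} implies $\Acal\Ycal\subset\Ycal+\Vcal$.

Thus $\Ycal+\Vcal$ is closed under $\Acal$ and $\Gamma$ and contains $(r,\wt r)$. Each of its elements satisfies $\ell(x)=\wt\ell(\wt x)$. A basis of this space provides $\Lambda$ and $\wt\Lambda$.
\end{proof}

The next two examples show that nondegeneracy cannot be dropped in Section~\ref{seccan}.

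\subsection{Example: Same Short Rate, Different Bond Prices}

Consider the model on $\R_+\times\R^2$, started at zero, with
\[ dU=dt,\qquad dZ=\begin{pmatrix}Z_2\\0\end{pmatrix}dt+\left[\begin{pmatrix}1&0\\0&1+\epsilon\end{pmatrix}+U\begin{pmatrix}1&-\epsilon\\-\epsilon&1\end{pmatrix}\right]^{1/2}dW,\qquad r=Z_1, \]
where $|\epsilon|\le1$. The Riccati components belonging to $Z$ satisfy $\partial_t\psi_1=f$ and $\partial_t\psi_2=\psi_1$. The logarithm of the Laplace functional of $r$ depends on $\epsilon$ only through
\[ \frac\epsilon2\int_0^T\big(\psi_2^2-2(T-s)\psi_1\psi_2\big)\,ds=-\frac\epsilon2\Big[(T-s)\psi_2(s)^2\Big]_{s=0}^{s=T}=0. \]
So the law of $r$ is the same for all $\epsilon$. But the slope of the forward curve at the short end is $Z_2(t)$, whose variance is $(1+\epsilon)t+t^2/2$.

\subsection{Example: Same Factor Process, Different Orthants}

Let $V$ be a Cox--Ingersoll--Ross process with $V(0)>0$, and
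\[ dU_1=(V-U_1)\,dt,\quad dU_2=(U_1-2U_2)\,dt,\quad U(0)=0,\quad r=U_2. \]
Then $\wt U_1=U_1-U_2$ satisfies $d\wt U_1=(V-2\wt U_1)\,dt$, and $dU_2=(\wt U_1-U_2)\,dt$. Hence $(V,U_1,U_2)$ and $(V,\wt U_1,U_2)$ are admissible models on $\R_+^3$ with the same bond prices. The linear map which relates them does not preserve $\R_+^3$.

\section{Stationary Models and Discrete Observations}\label{secstat}

Theorem~\ref{thmmain} does not refer to pricing. It applies equally to yields or log-prices under a physical measure under which $X$ is affine. In that setting, one long time series reveals the stationary law of $Y$, so we now ask what this law determines.

Consider a nondegenerate model whose drift matrix, without the constant factor, only has eigenvalues with negative real part. The origin is then exponentially stable for the uncontrolled Riccati equations in the coordinates $D\cup J$. By the affine transform formula, for $u$ near zero and every initial state,
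\begin{equation}\label{statmgf}
\lim_{t\to\infty}\Ex\big[\e^{u^\top X(t)}\big]=\exp\int_0^\infty\Big(b^\top\psi+\frac12\psi_J^\top a\,\psi_J\Big)dt,
\end{equation}
where $\psi$ starts from $u$, cf.\ \cite{GK}. Since $X$ is Feller \cite{DFS}, it has a unique invariant law, with moment generating function \eqref{statmgf} near zero. We call the model \emph{stationary} if it starts from this law. Its \emph{Gaussian part} is $Y^0=c+\gamma_J^\top Z^0$, where $Z^0$ is the stationary solution of
\[ dZ^0=(b_J+\Bcal_{JJ}Z^0)\,dt+a^{1/2}\,dW_J. \]

\begin{theorem}\label{thmstat}
Two stationary models have observations with the same law if and only if their reduced characteristics agree up to a bijection and their Gaussian parts have the same mean and covariance function. Otherwise the laws of the observations on $\R_+$ are mutually singular.
\end{theorem}

\begin{proof}
Let $f$ be a small control which vanishes after time $T$. Lemma~\ref{lembasic} and \eqref{statmgf} yield
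\[ \log\Ex\Big[\e^{\int_0^Tf(T-s)^\top Y(s)\,ds}\Big]=\sum_{S\in\Pi}\theta_S\int_0^\infty\psi_S\,dt+\int_0^\infty\Big(c^\top f+b_J^\top\psi_J+\frac12\psi_J^\top a\,\psi_J\Big)dt. \]
The first term is determined by the reduced characteristics. The second is the logarithm of the Laplace functional of $Y^0$. This proves sufficiency. If the laws agree, the first terms agree by Theorem~\ref{thmmain}(i), and hence so do the second. The last statement follows from the ergodic theorem, since uniqueness of the invariant law makes $X$ ergodic.
\end{proof}

For multi-factor Cox--Ingersoll--Ross models the Gaussian part is a constant. A single stationary path of the short rate thus determines all parameters of the reduced model. In general, the familiar ambiguity of spectral factorization \cite{LP} remains. For instance, Brownian moving averages with kernels $\e^{-t}$ and $(1-2t)\e^{-t}$ have the same law. Theorem~\ref{thmstat} confines this ambiguity to the constant part $a$ of the diffusion matrix. It does not occur for noise whose variance is proportional to a square-root factor, because the kernels $\Sigma_S$ are identified.

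Discrete sampling causes no further loss, apart from aliasing of the kind known from linear models \cite{Phi}.

\begin{corollary}
Let $\Delta>0$, and suppose that no integer combination of the eigenvalues of $\Bcal$ and $\wt\Bcal$ is a nonzero integer multiple of $2\pi\mathrm i/\Delta$. If the sequences $(Y(l\Delta))_{l\ge0}$ and $(\wt Y(l\Delta))_{l\ge0}$ have the same law, then $Y$ and $\wt Y$ have the same law. Hence Theorems~\ref{thmmain}, \ref{thmcan} and \ref{thmstat} apply to the sampled observations.
\end{corollary}

The condition excludes at most countably many $\Delta$, and none if the eigenvalues are real.

\begin{proof}
The generator preserves the polynomials of degree at most $q$, and the semigroup acts on them by its matrix exponential \cite{CKT}. Only the linear drift contributes to the terms of top degree, so the eigenvalues are sums of eigenvalues of $\Bcal$. A mixed moment of $Y(t_1),\dots,Y(t_q)$, where $0=t_0\le t_1\le\dots\le t_q$, is therefore an exponential polynomial in the increments $t_l-t_{l-1}$ with such sums as exponents. By assumption, distinct exponents $\omega$ of the two models have distinct values $\e^{\omega\Delta}$. So if the moments of the two models agree for increments in $\{0,\Delta,2\Delta,\dots\}$, they agree for all increments. By the affine transform formula, the finite-dimensional distributions have moment generating functions near zero. They are thus determined by their moments.
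\end{proof}

\begin{remark}
All results above concern the law of the observed process. We make no claim about identification from a single yield curve or option surface. For a general random initial state, Theorem~\ref{thmmain}(i) identifies the reduced characteristics, and we do not claim that it identifies the initial law.
\end{remark}

\appendix

\section{Invariance Results for Controlled Riccati Equations}

This appendix concerns the system \eqref{ric} only. We identify vector fields on $\R^d$ with derivations, so that $[\xi,\eta]=\eta'\xi-\xi'\eta$, where the prime denotes the Jacobian. Vectors are regarded as constant fields. For an index set $M$, we write $\R^M$ for the corresponding coordinate subspace and $e_M=\sum_{i\in M}e_i$.

For the sake of an induction, the first two lemmas allow for an additional constant $\rho\in\R^d$. Let $\g$ be the Lie algebra generated by $\rho+R$ and the columns of $\gamma$. For constant fields $w,\bar w$ we have
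\begin{equation}\label{brack}
[w,\rho+R]=\Bcal^\top w+2Q(w,u),\qquad[\bar w,[w,\rho+R]]=2Q(w,\bar w).
\end{equation}
Hence the constant fields in $\g$ are closed under $Q$. This way of generating directions is standard for polynomial control systems, see \cite{JK}. It does not reach the factors that are hidden in a drift. For these we use the following decomposition.

\begin{lemma}\label{lemgrade}
Suppose $e_M\in\g$ for some $M\subset D$, and let $O$ be the set of all other indices. Split vectors according to $(M,O)$, write $\Bcal^\top e_M=(2v,\nu)$, and put $y=u_M+v$. Then $\g$ contains the columns of $(0,\gamma_O)$ and the fields
\[ \Ecal=(2y,\nu),\qquad R_+=\big((y_i^2)_{i\in M},\;\Bcal_{MO}^\top y\big),\qquad R_0=\big(\Lambda y,\;\hat\rho+\hat R(u_O)\big). \]
Here $\Lambda=\Bcal_{MM}^\top-2\,{\rm diag}(v)$, $\hat\rho=\rho_O-\Bcal_{MO}^\top v$, and $\hat R$ is the Riccati field of the system from which the indices in $M$ have been deleted.
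\end{lemma}

\begin{proof}
By \eqref{brack}, $\Ecal=[e_M,\rho+R]\in\g$. Substituting $u_M=y-v$ we find
\[ \rho+R=R_++R_0+R_-, \]
where $R_-=(q(u_O),0)$ for a polynomial map $q$ of degree at most two. On the finite-dimensional space of fields of degree at most two, the operator $[\Ecal,\cdot]$ is the sum of the diagonalizable operator $[(2y,0),\cdot]$ and the nilpotent operator $[(0,\nu),\cdot]$, and these commute. The former acts on $R_+$, $R_0$ and $R_-$ by the factors $2$, $0$ and $-2$. So the three fields are the components of $\rho+R$ in distinct generalized eigenspaces of $[\Ecal,\cdot]$. The projections onto these spaces are polynomials in $[\Ecal,\cdot]$, and thus the components lie in $\g$. The same argument applies to $\gamma=(\gamma_M,0)+(0,\gamma_O)$, where the eigenvalues are $-2$ and $0$.
\end{proof}

\begin{lemma}\label{lemunit}
There is a set $M$ with $\Dv\subset M\subset D$ and $e_M\in\g$.
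\end{lemma}

\begin{proof}
We use induction on $|D|$. If $\Dv$ is empty, we take $M=\emptyset$. So assume $\Dv\neq\emptyset$.

\emph{Step 1: $e_M\in\g$ for some nonempty $M\subset D$.} It suffices to find a constant $w\in\g$ with $w_J=0$ and $w_D\ne0$. Indeed, $Q(w,w)=\sum_{i\in D}w_i^2e_i$ and all its componentwise powers then lie in $\g$. The indicator of its support is a linear combination of these powers.

Let $N_1$ be the union of the supports of the nonnegative vectors $\e^{\Bcal_{NN}t}\Bcal_{Nj}$, where $j\in D$ and $t\ge0$, and let $N_0=N\setminus N_1$. The set $N_1$ consists of the indices in $N$ that can be reached from $D$ along positive off-diagonal entries of $\Bcal_{II}$. Hence $\Bcal_{lj}=0$ for $l\in N_0$ and $j\notin N_0$. In other words, $\Bcal^\top$ preserves $\R^{N_0}$.

Let $\mathfrak h$ be the space of fields in $\g$ of the form $\xi(u)=w+Lu_J$, with a linear map $L:\R^J\to\R^{N_0}$. Let $H$ be the sum of $\R^{N_0}$ and the space of their constant terms $w$. It contains the columns of $\gamma$. Since $Q$ does not involve the coordinates in $N$, we have for $\xi\in\mathfrak h$
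\begin{equation}\label{xibr}
[\xi,\rho+R]=\Bcal^\top w-L\rho_J+2Q(w,u)+(\Bcal^\top L-L\Bcal_{JJ}^\top)u_J.
\end{equation}
The $J$-component of this field is constant, and its linear part does not involve $u_N$. It follows that $[\xi,[\xi,\rho+R]]$ is a constant field in $2Q(w,w)+\R^{N_0}$.

Assume that $Q(w,w)\in\R^{N_0}$ for all $w\in H$. By positive semi-definiteness, every $w\in H$ then satisfies $w_D=0$, and $\alpha_lw_J=0$ for $l\in D\cup N_1$. So the field \eqref{xibr} belongs to $\mathfrak h$, and $H$ is invariant under $\Bcal^\top$. The columns of $\e^{\Bcal^\top t}\gamma$ thus stay in $H\subset\R^K$, where they coincide with those of $\e^{\Bcal_{KK}^\top t}\gamma_K$. We infer that $\gamma_j=0$ and $\Bcal_{Kj}^\top\e^{\Bcal_{KK}^\top t}\gamma_K=0$ for $j\in D$, and that $A_l=0$ for $l\in D\cup N_1$. Hence $g_j=0$ and $\Sigma_j=0$ for all $j\in D$, which contradicts $\Dv\ne\emptyset$.

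Therefore $\g$ contains a constant $w$ with $w_J=0$ whose components in $D\cup N_1$ are nonnegative and not all zero. If $w_D\neq0$ we are done. Otherwise $w\in\R^N$, and \eqref{brack} shows that $\Bcal^\top w\in\g$. This vector has zero $J$-component again, and we may repeat the argument as long as the $D$-component vanishes. If it always vanished, we would have $w_N^\top\e^{\Bcal_{NN}t}\Bcal_{Nj}=0$ for all $j\in D$ and $t\ge0$. This is impossible by the definition of $N_1$ and the sign of $w$ on $N_1$.

\emph{Step 2: Induction.} Take $M$ from Step 1 and apply Lemma~\ref{lemgrade}. Consider the system with index set $O$ and with the enlarged loading matrix $(\gamma_O,\nu)$. For $i,j\in D\setminus M$, it has the same $\kappa_{ij}$ as before, and $g_j$ and $\Sigma_j$ retain their old components. The column $\nu$ contributes the new component $\sum_{i\in M}\kappa_{ij}$ to $g_j$. By nonnegativity, this is nonzero whenever $j$ has an edge into $M$. Every index in $\Dv\setminus M$ is thus visible in the smaller system: follow the path from Definition~\ref{defred}(ii), and stop just before it first enters $M$, if it does.

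By the induction hypothesis, the Lie algebra $\hat\g$ generated by $\hat\rho+\hat R$, $\nu$ and the columns of $\gamma_O$ contains $e_{M'}$ for some $M'$ with $\Dv\setminus M\subset M'\subset D\setminus M$. The subalgebra of $\g$ generated by $R_0$, $\Ecal$ and the columns of $(0,\gamma_O)$ consists of fields $(\bar\Lambda y,\hat\xi(u_O))$, where $\bar\Lambda$ is a linear combination of $\Lambda$ and the identity. Every $\hat\xi\in\hat\g$ occurs in this way. So $\g$ contains a field $\xi=(\bar\Lambda y,e_{M'})$. Since $\bar\Lambda$ commutes with $\Lambda$, we obtain $[\xi,[\xi,R_0]]=(0,2e_{M'})$. Hence $e_{M\cup M'}\in\g$.
\end{proof}

From now on $\rho=0$. Fix $\delta>0$ and put
\begin{equation}\label{defU}
\Ucal=\{u\in\R^d\mid u_i<\delta\text{ for }i\in D,\ |u_j|<\delta\text{ for }j\in J\}.
\end{equation}
Choose $\tau>0$ so small that, for all controls with $\|f\|\le1$, the solution $\psi(t;f)$ of \eqref{ric} exists and stays in $\Ucal$ for $t<\tau$. The reachable set is
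\begin{equation}\label{defR}
\Rcal=\{\psi(t;f)\mid0\le t<\tau,\ \|f\|\le1\}.
\end{equation}
Let $\Ical$ be the space of real analytic functions on $\Ucal$ which vanish on $\Rcal$. Any trajectory can be continued with a constant control $c$, $\|c\|\le1$. Differentiating along the continuation shows that $R+\gamma c$ maps $\Ical$ into itself. Consequently,
\begin{equation}\label{ideal}
\xi F\in\Ical\quad\text{for all $\xi\in\g$ and $F\in\Ical$.}
\end{equation}
For invisible $j\in D$, the coordinate function $u_j$ lies in $\Ical$ by Lemma~\ref{lembasic}(iii). By \eqref{ideal}, such an index cannot belong to the set $M$ of Lemma~\ref{lemunit}. Hence $M=\Dv$, and we use the notation $v$, $y$, $\Ecal$ and $R_+$ of Lemma~\ref{lemgrade} for this set. By a \emph{class} we mean an equivalence class in $\Dv$ for the relation $u_i-u_j\in\Ical$.

\begin{lemma}[M\"obius Invariance]\label{lemmoeb}
Let $\sigma_0=\|v\|$ and $w=-\sum_{i\in\Dv}(v_i+\sigma_0)e_i\in\R^D$.
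\begin{enumerate}
\item Let $u\in\Rcal$, $s>\max_iy_i$, $t\ge0$, and $\eta_i=s-y_i$. Then every $F\in\Ical$ vanishes at the point $\bar u$ given by
\[ \bar u_D=w-\sum_{i\in\Dv}\frac{\eta_i}{1+t\eta_i}\,e_i,\qquad\bar u_N=u_N-\sum_{i\in\Dv}\Bcal_{iN}^\top\log(1+t\eta_i),\qquad\bar u_J=u_J. \]
\item At every point of $\Rcal$, the value $y_i$ only depends on the class of $i$. At some point of $\Rcal$, different classes have different values.
\end{enumerate}
\end{lemma}

\begin{proof}
The flow of $R_+$ at time $t$ sends $y_i$ to $y_i/(1-ty_i)$ and adds $-\sum_i\Bcal_{iO}^\top\log(1-ty_i)$ to $u_O$. For $i\in\Dv$ we have $\Bcal_{ij}=0$ if $j\in J$ or if $j\in D$ is invisible. So only the coordinates in $\Dv\cup N$ move.

Starting from $u$, subtract $s\,e_{\Dv}$, follow $R_+$ for time $t$, and subtract $\sigma e_{\Dv}$. Let $\varphi(s,t,\sigma)$ be the value of $F$ at the resulting point. This function is analytic on the open set of parameters for which all $1+t(s-y_i)$ are positive and the resulting point lies in $\Ucal$. Its derivatives at the origin are, up to sign, the numbers $(e_{\Dv}^{k_1}R_+^{k_2}e_{\Dv}^{k_3}F)(u)$, which vanish by \eqref{ideal}. Hence $\varphi=0$ on the connected component of the origin. Keeping $t=0$, we can increase $s$ beyond $\max_iy_i$ and $\sigma$ to $\sigma_0$ without leaving $\Ucal$. For $\sigma=\sigma_0$ and all $s>\max_iy_i$ and $t\ge0$, the resulting point is $\bar u$, and $\bar u_D\le0$. All these parameters thus lie in the component of the origin, which proves (i).

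If $u_i-u_j\in\Ical$, then $2(y_i-y_j)=\Ecal(u_i-u_j)\in\Ical$. Conversely, if $y_i-y_j\in\Ical$, then $v_i=v_j$ because $0\in\Rcal$, and so $u_i-u_j\in\Ical$. Hence, for every pair $i,j$ from different classes, there is a control which leads to a point with $y_i\ne y_j$. Since $R(0)=0$, we may delay these finitely many controls $f_1,\dots,f_q$ so that they have a common terminal time $t<\tau$. The point $\psi(t;\sum_l\lambda_lf_l)$ depends analytically on $\lambda$ in the unit simplex. None of the differences $y_i-y_j$ vanishes identically in $\lambda$, and so neither does their product.
\end{proof}

\begin{lemma}\label{lemindep}
Suppose $z^\top u+p(u_J)\in\Ical$ for some $z\in\R^d$ and some analytic function $p$. Then $\sum_{i\in S}h_i^z=0$ for every class $S$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lemmoeb}(i) at a point of $\Rcal$ which separates the classes, and differentiate with respect to $t$:
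\[ \sum_{i\in\Dv}\frac{z_i\,\eta_i^2}{(1+t\eta_i)^2}-\sum_{i\in\Dv}\frac{(\Bcal_{iN}z_N)\,\eta_i}{1+t\eta_i}=0,\quad t\ge0. \]
This is an identity of rational functions of $t$. Its double poles give $\sum_{i\in S}z_i=0$ for every class $S$. Thus $z_D^\top u_D\in\Ical$, and therefore $z_N^\top u_N+z_J^\top u_J+p(u_J)\in\Ical$. Applying the derivation $R$, we find
\[ (\Bcal_{IN}z_N)^\top u_I+p_1(u_J)\in\Ical \]
for another analytic function $p_1$. This relation has the same form as the one we started from. By induction, $\sum_{i\in S}\Bcal_{iN}\Bcal_{NN}^lz_N=0$ for all $l\ge0$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lembal}
The classes form a balanced partition of $\Dv$. Its trace on any closed set is the coarsest balanced partition of that set.
\end{lemma}

\begin{proof}
Let $j$ and $j'$ lie in one class. Applying $R$ to $u_j-u_{j'}$ and using $u_j^2-u_{j'}^2\in\Ical$, we get
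\[ (\beta_j-\beta_{j'})^\top u+\tfrac12u_J^\top(\alpha_j-\alpha_{j'})u_J\in\Ical. \]
By Lemma~\ref{lemindep}, $\sum_{i\in S}\kappa_{ij}=\sum_{i\in S}\kappa_{ij'}$ for every class $S$. Subtracting the equations \eqref{ricvolt} for $j$ and $j'$ now leaves
\[ (g_j-g_{j'})^\top*f+\tfrac12(\Sigma_j-\Sigma_{j'})[f]=0\quad\text{on $[0,\tau)$.} \]
By Remark~\ref{remkernel}, $g_j=g_{j'}$ and $\Sigma_j=\Sigma_{j'}$. So the partition is balanced.

Its trace on a closed set $D'$ is balanced, because $\kappa_{ij}=0$ for $j\in D'$ and $i\in\Dv\setminus D'$. By Lemma~\ref{lembasic}(iii), every balanced partition of $D'$ refines this trace.
\end{proof}

\end{document}
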